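\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bB}{\mathbf B}
\newcommand{\bn}{\mathbf n}
\newcommand{\bomega}{\boldsymbol\omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
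\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the regularity of Prodi--Serrin solutions
to the fluid--rigid body interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A rigid body moves freely in a viscous incompressible fluid that fills a
bounded container in $\R^3$. Muha, Ne\v casov\'a and Rado\v sevi\'c proved
that a weak solution in a Prodi--Serrin class is smooth, provided the body
stays away from the wall and has bounded acceleration. We give a short proof
which needs no assumption on the acceleration. Smoothness in time follows from
one duality lemma in Hilbert space, applied to the velocity and then to each
of its time derivatives. Smoothness in space follows from the classical theory
of the steady Stokes system, which is the only part of fluid mechanics that
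the proof quotes.

\section{Introduction}

\subsection{Fluid--rigid body system}

The container $\Omega$ and the initial body $S_0$ are bounded connected open
subsets of $\R^3$ with smooth boundaries, and $\overline{S_0}\subset\Omega$.
The body moves by the isometries
\[
\bB(t,y)=\bq(t)+\Q(t)(y-\bq(0)),\qquad \Q(t)\in SO(3).
\]
At time $t$ it occupies $S(t)=\bB(t,S_0)$, and the fluid occupies
$\Omega_F(t)=\Omega\setminus\overline{S(t)}$. The translational and angular
velocities are given by $\ba=\bq'$ and $\Q'\Q^Tx=\bomega\times x$, so the
velocity of the body is $\bu_S(t,x)=\ba(t)+\bomega(t)\times(x-\bq(t))$. With
the physical constants normalized as in \cite{MNR}, the equations are
\begin{equation}\label{FSI}
\begin{aligned}
&\partial_t\bu+(\bu\cdot\nabla)\bu=\divg\T,\qquad \divg\bu=0
   &&\text{in }\Omega_F(t),\\
&\ba'=-\int_{\partial S(t)}\T\bn,\qquad
 (\mathbb J\bomega)'=-\int_{\partial S(t)}(x-\bq)\times\T\bn
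   &&\text{in }(0,T),\\
&\bu=\bu_S\ \text{ on }\partial S(t),\qquad \bu=0\ \text{ on }\partial\Omega .
\end{aligned}
\end{equation}
Here $\D\bu=\frac12(\nabla\bu+\nabla\bu^T)$, $\T=-p\,\mathbb I+2\D\bu$ is the
stress, $\bn$ is the normal pointing out of the fluid, and $\mathbb J$ is the
inertia tensor. We extend $\bu$ to $\Omega$ by $\bu_S$.

\subsection{Statement of the results}

Only the weak form of \eqref{FSI} will be used. Put
\[
V(t)=\{v\in H^1_0(\Omega):\ \divg v=0,\ \ \D v=0\text{ in }S(t)\}.
\]

\begin{definition}\label{def}
A pair $(\bu,\bB)$ is a \emph{weak solution} of \eqref{FSI} if the following
conditions hold.
\begin{enumerate}
\item The functions $\bq,\Q$ are absolutely continuous on $[0,T]$. For almost
every $t$ we have $\bu(t)\in V(t)$ and $\bu=\bu_S$ in $S(t)$.
\item We have $\bu\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ and
\begin{equation}\label{weak}
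\int_0^T\!\!\int_\Omega\big\{\bu\cdot\partial_t\Phi+(\bu\otimes\bu):\D\Phi
 -2\,\D\bu:\D\Phi\big\}=0
\end{equation}
for every $\Phi\in H^1(0,T;H^1_0(\Omega))$ that vanishes near $t=0$ and $t=T$
and satisfies $\Phi(t)\in V(t)$ for all $t$.
\end{enumerate}
\end{definition}

Every weak solution in the sense of \cite[Definition 1.1]{MNR} is of this
kind. That definition also includes an initial condition and the energy
inequality, and we need neither.

\begin{theorem}\label{main}
Let $(\bu,\bB)$ be a weak solution of \eqref{FSI} with
$\overline{S(t)}\subset\Omega$ for all $t\in[0,T]$. Suppose that
\begin{equation}\label{PS}
\bu\in L^r(0,T;L^s(\Omega_F(t))),\qquad \frac3s+\frac2r=1,\quad 3<s\le\infty .
\end{equation}
Then $\ba,\bomega\in C^\infty((0,T])$, and $\bu$ is of class $C^\infty$ on
$\{(t,x):0<t\le T,\ x\in\overline{\Omega_F(t)}\}$.
\end{theorem}

The main result of Muha, Ne\v casov\'a and Rado\v sevi\'c
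\cite[Theorem 1.1]{MNR} obtains smoothness under the further hypotheses
$\ba',\bomega'\in L^\infty(0,T)$ and $s<\infty$. Theorem \ref{main} contains
that result. Since it gives smoothness up to the boundary, it also contains
their Theorem 1.2, on $L^p$ regularity when the acceleration is not assumed
bounded.

\subsection{Literature review}

For the Navier--Stokes equations alone, condition \eqref{PS} goes back to
Prodi \cite{Prodi} and Serrin \cite{Serrin}. Regularity up to the boundary was
proved by Sohr \cite{Sohr} and Giga \cite{Giga}, among others; see
\cite[Section 5]{Galdi00} for an account.

For \eqref{FSI}, weak solutions were constructed in \cite{CST,DE} and strong
solutions in \cite{Tak,GGH}. Uniqueness under \eqref{PS} with $s<\infty$ is
proved in \cite{MNR21}. Maity and Takahashi \cite{MT} obtained uniqueness and
regularity under Prodi--Serrin conditions for a ball in a fluid filling
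$\R^3$, where a translation fixes the domain. An analogous criterion for
elastic shells is given in \cite{BMSS}, and \cite{MP} constructs weak
solutions in the whole space that are regular for large times.

The closest work is \cite{MNR}. Its proof combines a uniqueness lemma based on
the regularization of \cite{MNR21}, the $L^p$ maximal regularity theorem of
\cite{GGH}, a fixed point argument and an induction on $p$. A Galerkin scheme
then identifies the solution of each differentiated system with a time
derivative of $\bu$, and this is where the bound on the acceleration is needed.

We keep the classical plan of \cite{Galdi00,MNR}: regard $\bu$ as the solution
of a linear problem, and treat time derivatives before space derivatives. Our
tools are also known. Uniqueness through solvability of the adjoint problem is
the transposition method \cite{LM}, used for the Navier--Stokes equations in
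\cite{LMas,Galdi19}. The operator $A$ below is the usual fluid--body Stokes
operator \cite{Tak}. The change of variables is a variant of that of Inoue and
Wakimoto \cite{IW}; versions that depend only on the position of the body
appear in the control literature, see \cite{BT}. The contribution of this note
is to formulate the linear problem for solutions that are merely square
integrable. The next time derivative of a strong solution is such a solution,
so there is nothing left to identify.

\section{Proof strategy}

The assertion is local in time. We fix $t_0\in(0,T]$, write $S=S(t_0)$ and
$F=\Omega_F(t_0)$, and work near $t_0$ in four steps.
\begin{itemize}
\item \textbf{Linear problem.} If a linear parabolic equation and its adjoint
are both small perturbations of the Stokes problem, then every $L^2$ solution
with $L^2$ forcing is strong.
\item \textbf{Transformation.} An explicit map carries $F$ to $\Omega_F(t)$.
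The transformed velocity $\bU$ solves an equation whose coefficients are
smooth functions of the displacement $\xi$ of the body and of $\xi'$.
\item \textbf{Strong solution.} The linear result applies to $\bU$. This is
where \eqref{PS} is used.
\item \textbf{Higher regularity.} The same result applies to
$\bU',\bU'',\dots$ in turn. The steady Stokes system then gives the space
derivatives.
\end{itemize}
Sections \ref{sec:lin} and \ref{sec:tr} carry out the first two steps and
reduce Theorem \ref{main} to three propositions. These are proved in Sections
\ref{sec:strong}, \ref{sec:time} and \ref{sec:space}.

\subsection{Linear problem}\label{sec:lin}

Let $V_0=\{v\in H^1_0(F):\divg v=0\}$, and extend its elements by zero to
$\Omega$. For $f\in L^2(F)$ let $Gf\in V_0$ be the solution of the steady
Stokes problem
\[
\int_F\nabla Gf:\nabla\varphi=\int_Ff\cdot\varphi\qquad(\varphi\in V_0).
\]
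We quote two classical facts, valid on bounded smooth domains and hence on
each component of $F$ (see \cite[Chapter I, \S\S1--2]{Temam} or
\cite[Section III.4 and Theorem IV.6.1]{Galdi11}).
\begin{itemize}
\item[(S1)] $V_0\cap C_c^\infty(F)$ is dense in $V_0$.
\item[(S2)] $G:H^k(F)\to H^{k+2}(F)$ is bounded for every integer $k\ge0$.
\end{itemize}

Let $V=V(t_0)$, with norm $\|v\|_V=\|\nabla v\|_{L^2(\Omega)}$. Let $H$ be the
closure of $V$ in $L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Every $v\in H$ is a rigid field $\alpha+\beta\times y$ on $S$.
Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline S$, and put
\[
Ev=\tfrac12\curl\big(\zeta\,(\alpha\times y-|y|^2\beta)\big).
\]
Then $E$ is a bounded map of $H$ into a six-dimensional subspace of
$V\cap C_c^\infty(\Omega)$, and $v-Ev\in V_0$ for $v\in V$. By (S1),
$V\cap C_c^\infty(\Omega)$ is therefore dense in $V$. Moreover, for $v\in V$
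and $f\in L^2(F)$,
\begin{equation}\label{stokes}
\int_F\nabla v:\nabla\varphi=\int_Ff\cdot\varphi\quad
\forall\varphi\in V_0\cap C_c^\infty(F)
\quad\Longrightarrow\quad v=Ev+G(f+\Delta Ev)\ \text{ in }F.
\end{equation}

Let $A$ be the positive self-adjoint operator in $H$ associated with the form
$\int_\Omega\nabla v:\nabla\varphi$ on $V$. Its domain $W$ is normed by
$\|Av\|$. Since $V$ embeds compactly in $H$, there is an orthonormal basis of
eigenfunctions. From \eqref{stokes} with $f=Av$, (S2), and rigidity on $S$,
\begin{equation}\label{ell}
\|v\|_{H^2(F)}+\|v\|_{W^{1,6}(\Omega)}\le C\|Av\|\qquad(v\in W).
\end{equation}
A second application of \eqref{stokes} shows that each eigenfunction lies in
$H^4(F)$, and hence in $W^{1,\infty}(\Omega)$.

For a bounded interval $J$ put
\[
Z(J)=H^1(J;H)\cap L^2(J;W).
\]
Expansion in eigenfunctions shows that $Z(J)\subset C(\overline J;V)$ and that
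$\ddt\|v\|_V^2=2(v',Av)$ for $v\in Z(J)$. On an interval $I=(t_*,t^*]$, the
subscript ``loc'' means ``on $(t,t^*)$ for every $t>t_*$''. Thus local
statements hold up to the right endpoint.

\begin{lemma}\label{linear}
Let $I=(t_*,t^*]$. Let $M(t)$ be symmetric operators on $H$, Lipschitz in
$t\in I$ in the operator norm, with $\|M(t)-\Id\|\le\frac14$. Let
$\kappa(t;\cdot,\cdot)$ be bilinear forms on $W\times W$, measurable in $t$,
such that for some nonnegative $g\in L^2_\loc(I)$
\begin{equation}\label{small}
\max\{|\kappa(t;v,\varphi)|,\,|\kappa(t;\varphi,v)|\}
\le\big(\tfrac14\|Av\|+g(t)\|v\|_V\big)\|\varphi\|
\qquad(v,\varphi\in W).
\end{equation}
Define $K(t),K^*(t):W\to H$ by
$\kappa(t;v,\varphi)=(Kv,\varphi)=(v,K^*\varphi)$. Suppose that
$w,f\in L^2_\loc(I;H)$ and that, for every eigenfunction $e$ of $A$,
\begin{equation}\label{veryweak}
\ddt(Mw,e)+(w,Ae+K^*e)=(f,e)
\end{equation}
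in the sense of distributions. Then $w\in Z_\loc(I)$.
\end{lemma}

\begin{proof}
Let $J=(t_1,t_2)$, with $t_*<t_1<t_2\le t^*$, be so short that
$\|g\|_{L^2(J)}+|J|\operatorname{Lip}M\le\frac14$. It suffices to show that
$(t-t_1)w\in Z(J)$, since a finite covering then gives the lemma. Put
$Y=L^2(J;H)$ and $Z_i=\{v\in Z(J):v(t_i)=0\}$. Consider
\[
Lv=(Mv)'+Av+Kv\quad(v\in Z_1),\qquad
L^*\varphi=-M\varphi'+A\varphi+K^*\varphi\quad(\varphi\in Z_2).
\]

\emph{Both operators are isomorphisms onto $Y$.} Expansion in eigenfunctions
shows that $L_0=\partial_t+A$ is an isomorphism of $Z_1$ onto $Y$, with
\[
\int_{t_1}^t\big(\|v'\|^2+\|Av\|^2\big)+\|v(t)\|_V^2=\int_{t_1}^t\|L_0v\|^2 .
\]
So each of $\|v'\|_Y$, $\|Av\|_Y$ and $\sup_J\|v\|_V$ is at most $\|L_0v\|_Y$.
Also $\|v\|_Y\le|J|\,\|v'\|_Y$. By \eqref{small},
\[
\|(L-L_0)v\|_Y=\|(M-\Id)v'+M'v+Kv\|_Y\le\tfrac34\|L_0v\|_Y ,
\]
and a Neumann series inverts $L$. The same argument, with time reversed,
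inverts $L^*$.

\emph{Duality.} Put $\tilde w=(t-t_1)w$ and $\tilde f=(t-t_1)f+Mw\in Y$. By
\eqref{veryweak}, the function $(Mw,e)$ is absolutely continuous on
$\overline J$. Multiply \eqref{veryweak} by $(t-t_1)\theta(t)$, where
$\theta\in H^1(J)$ and $\theta(t_2)=0$, and integrate by parts. This gives
\begin{equation}\label{dual}
(\tilde w,L^*\varphi)_Y=(\tilde f,\varphi)_Y
\end{equation}
for $\varphi=\theta e$. The eigenfunction expansion of any $\varphi\in Z_2$
converges in $Z_2$, so \eqref{dual} holds for all $\varphi\in Z_2$. Now let
$v\in Z_1$ solve $Lv=\tilde f$. Integration by parts gives
$(v,L^*\varphi)_Y=(\tilde f,\varphi)_Y$ as well. Thus $\tilde w-v$ is
orthogonal to $L^*Z_2=Y$, and $\tilde w=v\in Z(J)$.
\end{proof}

\subsection{The transformed problem}\label{sec:tr}

The sets $S(t)$ are congruent, so $|\ba|+|\bomega|\le C\|\bu\|_{L^2(S(t))}$ is
bounded. Hence $\bq,\Q$ are Lipschitz, and \eqref{PS} holds with $\Omega$ in
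place of $\Omega_F(t)$. The displacement
\[
\xi(t)=\bB(t,\cdot)\circ\bB(t_0,\cdot)^{-1}-\id
\]
is a Lipschitz curve in the $12$-dimensional space of affine maps of $\R^3$,
and $\xi(t_0)=0$.

Let $\cO$ be a ball about $0$ in that space, so small that
$|\nabla(\zeta\xi)|\le\frac12$ for $\xi\in\cO$. Then $X_\xi=\id+\zeta\xi$ is a
diffeomorphism of $\R^3$ which is the identity outside a compact subset of
$\Omega$, and so it maps $\Omega$ onto itself. The Piola transform $\Pi_\xi$
is defined by
\[
(\Pi_\xi v)\circ X_\xi=\frac{\nabla X_\xi\,v}{\det\nabla X_\xi},
\qquad\text{so that}\qquad
(\divg\Pi_\xi v)\circ X_\xi=\frac{\divg v}{\det\nabla X_\xi}.
\]
It is an automorphism of $H^1_0(\Omega)$ and of each $L^p(\Omega)$, uniformly
in $\xi\in\cO$.

Let $I=(t_0-\tau,t_0+\tau]\cap(0,T]$, with $\tau$ so small that $\xi(t)\in\cO$
on $I$. Near $\overline S$ the map $X_{\xi(t)}$ is an isometry taking $S$ to
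$S(t)$. Therefore $X_{\xi(t)}(F)=\Omega_F(t)$ and $\Pi_{\xi(t)}V=V(t)$, and
\[
\bU(t):=\Pi_{\xi(t)}^{-1}\bu(t)\qquad\text{satisfies}\qquad
\bU\in L^2(I;V)\cap L^r(I;L^s(\Omega)).
\]
The condition $\bu=\bu_S$ in $S(t)$ becomes an identity between affine maps,
\begin{equation}\label{kin}
\xi'=(\mathbb I+\nabla\xi)\,\bU|_S .
\end{equation}

For $\xi\in\cO$, an affine map $\eta$, and $z,v,\varphi\in V$, define
\begin{align*}
m_\xi(v,\varphi)&=\int_\Omega\Pi_\xi v\cdot\Pi_\xi\varphi,
& b_\xi(z,v,\varphi)&=\int_\Omega(\Pi_\xi z\cdot\nabla)\Pi_\xi v\cdot\Pi_\xi\varphi,\\
a_\xi(v,\varphi)&=\int_\Omega\nabla\Pi_\xi v:\nabla\Pi_\xi\varphi,
& c_{\xi,\eta}(v,\varphi)&=-\int_\Omega\Pi_\xi v\cdot
 \partial_\varepsilon\big|_{\varepsilon=0}\Pi_{\xi+\varepsilon\eta}\varphi .
\end{align*}
The forms $m_\xi$ and $a_\xi$ are symmetric. Since $\Pi_\xi z$ is solenoidal,
\begin{equation}\label{skew}
b_\xi(z,v,\varphi)=-b_\xi(z,\varphi,v).
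\end{equation}

\begin{lemma}\label{forms}
The following bounds hold for the forms and for all their derivatives with
respect to $\xi\in\cO$:
\begin{align*}
|m_\xi(v,\varphi)|&\le C\|v\|\,\|\varphi\|,\\
|a_\xi(v,\varphi)|&\le C\|Av\|\,\|\varphi\|&&(v\in W),\\
|c_{\xi,\eta}(v,\varphi)|+|c_{\xi,\eta}(\varphi,v)|&\le C|\eta|\,\|v\|_V\|\varphi\|,\\
|b_\xi(z,v,\varphi)|&\le C\|z\|_{L^{p_1}}\|v\|_{W^{1,p_2}}\|\varphi\|_{L^{p_3}}
&&\big(\tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}=1\big).
\end{align*}
\end{lemma}

\begin{proof}
Substitute $x=X_\xi(y)$. Each form becomes the integral over $\Omega$ of a
multilinear expression with coefficients smooth in $(\xi,y)$, and involves
derivatives of at most first order. These fall on neither argument of $m_\xi$,
on both arguments of $a_\xi$, only on $v$ in $b_\xi$, and only on $\varphi$ in
$c_{\xi,\eta}$. The last form is linear in $\eta$. H\"older's inequality
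bounds $m_\xi$ and $b_\xi$. It also gives the two bounds for $c_{\xi,\eta}$,
one before and one after an integration by parts in $\Omega$.

In $a_\xi$ we integrate by parts in $F$ only. By the trace theorem,
\[
|a_\xi(v,\varphi)|\le C\|v\|_{H^2(F)}
\big(\|\varphi\|_{L^2(F)}+\|\varphi\|_{L^2(\partial S)}\big)
+C\|v\|_{H^1(S)}\|\varphi\|_{H^1(S)} .
\]
The field $\varphi$ is rigid on $\overline S$, and rigid fields form a
finite-dimensional space. So every norm of $\varphi$ on the right is at most
$C\|\varphi\|$, and \eqref{ell} gives the claim. Only the
$C^1(\overline\Omega)$ norms of the coefficients have been used, so the same
bounds hold for the $\xi$-derivatives.
\end{proof}

By Lemma \ref{forms} and \eqref{ell}, the forms $m,a,c,b$ are represented,
through the scalar product with their last argument, by bounded operators
\[
\cM(\xi):H\to H,\quad \cA(\xi):W\to H,\quad \cC(\xi,\eta):V\to H,\quad
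\cN(\xi):V\times W\to H,
\]
which depend smoothly on the parameters in the operator norm. Since
$\cM(0)=\Id$ and $\cA(0)=A$, we can fix $\tau$ so small that
\begin{equation}\label{tau}
\|\cM(\xi(t))-\Id\|_{H\to H}\le\tfrac14,\qquad
\|\cA(\xi(t))-A\|_{W\to H}\le\tfrac18\qquad(t\in I).
\end{equation}
In particular $M(t)=\cM(\xi(t))$ satisfies the hypotheses of Lemma
\ref{linear}.

Let $\varphi\in V\cap C_c^\infty(\Omega)$, and let $\theta(t)$ be smooth with
compact support in the interior of $I$. Then
$\Phi(t)=\theta(t)\Pi_{\xi(t)}\varphi$ is Lipschitz with values in
$H^1_0(\Omega)$ and is admissible in \eqref{weak}. For solenoidal fields in
$H^1_0(\Omega)$ we have
\[
2\int_\Omega\D\bu:\D\Phi=\int_\Omega\nabla\bu:\nabla\Phi,\qquad
\int_\Omega(\bu\otimes\bu):\D\Phi=-\int_\Omega(\bu\cdot\nabla)\bu\cdot\Phi .
\]
Hence, with $\xi=\xi(t)$ and in the sense of distributions,
\begin{equation}\label{eq}
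\ddt m_\xi(\bU,\varphi)+a_\xi(\bU,\varphi)+c_{\xi,\xi'}(\bU,\varphi)
+b_\xi(\bU,\bU,\varphi)=0 .
\end{equation}
As $\bU\in L^2(I;V)$, this extends by density to all $\varphi\in V$. From
\eqref{kin} and \eqref{eq} we shall derive the following three statements.

\begin{proposition}\label{strong}
$\bU\in Z_\loc(I)$.
\end{proposition}

\begin{proposition}\label{time}
$\bU\in C^\infty(I;W)$ and $\xi\in C^\infty(I)$.
\end{proposition}

\begin{proposition}\label{space}
For each $k\ge2$ there is a neighbourhood $I_k$ of $t_0$ in $I$ such that
$\bU\in C^\infty(I_k;H^k(F))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bB(t,\cdot)=(\id+\xi(t))\circ\bB(t_0,\cdot)$, Proposition \ref{time}
shows that $\ba$ and $\bomega$ are smooth on $I$. It also shows that
$(t,y)\mapsto(t,X_{\xi(t)}(y))$ is a smooth diffeomorphism of
$I\times\overline F$ onto the closed fluid region over $I$. By Proposition
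\ref{space} and the embedding $H^k(F)\subset C^{k-2}(\overline F)$, the field
$\bu=\Pi_\xi\bU$ is of class $C^{k-2}$ on the closed fluid region over $I_k$.
Both $k$ and $t_0\in(0,T]$ are arbitrary, so the theorem follows.
\end{proof}

\section{Strong solution}\label{sec:strong}

\begin{proof}[Proof of Proposition \ref{strong}]
Put
\[
\kappa_0(t;v,\varphi)=(a_\xi-a_0)(v,\varphi)+c_{\xi,\xi'}(v,\varphi)
+b_\xi(\bU,v,\varphi).
\]
We check \eqref{small}. By symmetry and \eqref{tau}, the first term is at most
$\frac18\|Av\|\,\|\varphi\|$ for either order of the arguments. By Lemma
\ref{forms}, the second is at most $C|\xi'|\,\|v\|_V\|\varphi\|$ for either
order. For the third, let $\frac1p=\frac12-\frac1s$, so that $2\le p<6$.
Interpolate $L^p$ between $L^2$ and $L^6$ and use \eqref{ell}:
\begin{align*}
|b_\xi(\bU,v,\varphi)|&\le C\|\bU\|_{L^s}\|v\|_{W^{1,p}}\|\varphi\|
\le C\|\bU\|_{L^s}\|v\|_V^{1-3/s}\|Av\|^{3/s}\|\varphi\|\\
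&\le\big(\tfrac18\|Av\|+C\|\bU\|_{L^s}^{r/2}\|v\|_V\big)\|\varphi\| .
\end{align*}
The last step is Young's inequality with $1-\frac3s=\frac2r$, and it is
trivial when $s=\infty$. By \eqref{skew}, the same bound holds for
$b_\xi(\bU,\varphi,v)$. Thus $\kappa_0$ satisfies \eqref{small} with
\[
g_0=C\big(|\xi'|+\|\bU\|_{L^s}^{r/2}\big)\in L^2(I).
\]

The identity $\kappa_0(t;v,e)=(v,K^*e)$ extends by continuity from $v\in W$ to
$v\in V$. So \eqref{eq} with $\varphi=e$ is \eqref{veryweak} with $w=\bU$,
$f=0$ and $\kappa=\kappa_0$. Lemma \ref{linear} gives $\bU\in Z_\loc(I)$.
\end{proof}

\section{Higher time derivatives}\label{sec:time}

\begin{proof}[Proof of Proposition \ref{time}]
We show by induction that $\bU^{(n)}=\partial_t^n\bU\in Z_\loc(I)$ for every
$n\ge0$. The case $n=0$ is Proposition \ref{strong}. Let $n\ge1$ and assume
the claim for all smaller orders. Then
\begin{equation}\label{ind}
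\bU^{(j)}\in H^1_\loc(I;H)\cap L^2_\loc(I;W)\cap L^\infty_\loc(I;V)
\qquad(0\le j<n),
\end{equation}
and $w:=\bU^{(n)}\in L^2_\loc(I;H)$. If $\xi\in H^j_\loc(I)$ with
$1\le j\le n$, then \eqref{kin} gives $\xi'\in H^j_\loc(I)$, because $H^j$ is
an algebra on an interval. Hence $\xi\in H^{n+1}_\loc(I)$. Regarded as
operator-valued functions of $t$, therefore,
\begin{equation}\label{coef}
\cM,\ \cA,\ \cN\in H^{n+1}_\loc(I),\qquad \cC\in H^n_\loc(I).
\end{equation}

Take $\varphi=e$ in \eqref{eq}, where $e\in W\cap W^{1,\infty}(\Omega)$ is an
eigenfunction. By Lemma \ref{forms}, the functionals $m_\xi(\cdot,e)$,
$a_\xi(\cdot,e)=a_\xi(e,\cdot)$ and $c_{\xi,\eta}(\cdot,e)$ extend boundedly
to $H$. Likewise $b_\xi(z,v,e)=-b_\xi(z,e,v)$ extends boundedly to
$(z,v)\in H\times H$. All these extensions are smooth in the parameters. Since
$\bU$, $\xi$ and $\xi'$ are of class $H^n_\loc$ in time, with $\bU$ taking
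values in $H$, we may differentiate \eqref{eq} $n$ times by the Leibniz rule.
Keep on the left the terms in which all $n$ derivatives fall on one factor
$\bU$. The result is \eqref{veryweak} for $w$, with
\[
\kappa(t;v,\varphi)=\kappa_0(t;v,\varphi)+b_\xi(v,\bU,\varphi)
\]
and
\begin{align*}
-f={}&\sum_{j=1}^n\binom nj\Big[\big(\cM^{(j)}\bU^{(n-j)}\big)'
 +\cA^{(j)}\bU^{(n-j)}+\cC^{(j)}\bU^{(n-j)}\Big]\\
&+\sum_{\substack{i+j+l=n\\ j,\,l<n}}\frac{n!}{i!\,j!\,l!}\,
 \cN^{(i)}\big(\bU^{(j)},\bU^{(l)}\big).
\end{align*}

The new term in $\kappa$ satisfies
\[
|b_\xi(v,\bU,\varphi)|+|b_\xi(\varphi,\bU,v)|
\le C\|\bU\|_{W^{1,3}}\|v\|_{L^6}\|\varphi\|
\le C\|A\bU\|\,\|v\|_V\|\varphi\| .
\]
So \eqref{small} holds with $g=g_0+C\|A\bU\|\in L^2_\loc(I)$. Next, each term
of $f$ belongs to $L^2_\loc(I;H)$. Indeed, by \eqref{ind} and \eqref{coef},
locally in $I$:
\begin{itemize}
\item $\cM^{(j)}$ and $\bU^{(n-j)}$ are both $H^1$ in time, and so is their
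product;
\item $\cA^{(j)}$ is bounded and $\bU^{(n-j)}\in L^2(W)$;
\item $\cC^{(j)}$ is square integrable and $\bU^{(n-j)}\in L^\infty(V)$;
\item $\cN^{(i)}$ is bounded, $\bU^{(j)}\in L^\infty(V)$ and
$\bU^{(l)}\in L^2(W)$.
\end{itemize}
Lemma \ref{linear} gives $w\in Z_\loc(I)$, which completes the induction. Thus
$\bU\in H^n_\loc(I;W)$ and $\xi\in H^n_\loc(I)$ for every $n$.
\end{proof}

\begin{remark}
At the step $n=1$, the acceleration $\xi''$ enters only through $\cM''\bU$ and
$\cC'\bU$. The bound $\xi''\in L^2_\loc$, which Proposition \ref{strong} has
already supplied, is enough for both terms. This is why no hypothesis on
$\ba'$ and $\bomega'$ is needed.
\end{remark}

\section{Spatial derivatives}\label{sec:space}

\begin{proof}[Proof of Proposition \ref{space}]
For $k=2$ the claim follows from Proposition \ref{time} and \eqref{ell}.
Suppose that it holds for some $k\ge2$. Take
$\varphi\in V_0\cap C_c^\infty(F)$ in \eqref{eq}, and integrate by parts in
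$a_0-a_\xi$ and in $c_{\xi,\xi'}$. This gives
\[
\int_F\nabla\bU:\nabla\varphi=\int_F(P_\xi\bU+h)\cdot\varphi .
\]
Here $P_\xi$ is a second-order differential operator whose coefficients are
smooth in $(\xi,y)$ and vanish at $\xi=0$. The field $h$ is a linear
combination of components of
\[
\bU,\quad \partial_t\bU,\quad \nabla\bU,\quad \bU\otimes\bU,\quad
\bU\otimes\nabla\bU,
\]
with coefficients in $C^\infty(I\times\overline F)$. Multiplication is bounded
from $H^k(F)\times H^{k-1}(F)$ to $H^{k-1}(F)$, so
$h\in C^\infty(I_k;H^{k-1}(F))$. By \eqref{stokes} and (S2),
\[
(\Id-GP_\xi)\bU=E\bU+G(h+\Delta E\bU)\in C^\infty(I_k;H^{k+1}(F)).
\]

By (S2) again, $GP_\xi$ is a bounded operator on $H^k(F)$ and on $H^{k+1}(F)$.
It depends smoothly on $\xi$ and vanishes at $\xi=0$. Choose a neighbourhood
$I_{k+1}\subset I_k$ of $t_0$ on which both operator norms are less than $1$.
There $\Id-GP_{\xi(t)}$ is injective on $H^k(F)$ and is invertible on
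$H^{k+1}(F)$, with an inverse that is smooth in $t$. Hence
$\bU\in C^\infty(I_{k+1};H^{k+1}(F))$.
\end{proof}

\section{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Section}\\ \hline
$V$, $H$, $W$ & energy space, its $L^2$ closure, domain of $A$ & \ref{sec:lin}\\
$Z(J)$ & $H^1(J;H)\cap L^2(J;W)$ & \ref{sec:lin}\\
$G$, $E$ & steady Stokes solver, extension of rigid fields & \ref{sec:lin}\\
$\xi$, $X_\xi$, $\Pi_\xi$ & displacement, change of variables, Piola transform & \ref{sec:tr}\\
$m,a,c,b$ & mass, viscous, moving-frame and convective forms & \ref{sec:tr}\\
$\cM,\cA,\cC,\cN$ & operators representing these forms & \ref{sec:tr}\\ \hline
\end{tabular}
\end{center}

\end{document}
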